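\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\d{\mathrm{d}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\HS{\mathsf{HS}}
\def\op{\mathsf{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Fluctuations of the length of geodesics in Poisson first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a directed first-passage percolation model on marked Poisson points in $\R^{1+d}$, where a path pays for the squared lengths of its edges and for the marks of its vertices. For every $d\ge1$, we show that the Euclidean length of the geodesic between two points at distance $n$ has variance of exact order $n$. The proof combines log-concavity of the law of the geodesic, the Kannan-Lov\'asz-Simonovits inequality, and a covariance estimate that is read off from the points where two geodesics coalesce. In the plane, we also obtain central limit theorems for the sum of the squared edge lengths and for the sum of the marks. These two Gaussian fluctuations cancel in the passage time.
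\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Since the founding work of Hammersley and Welsh~\cite{HW}, first-passage percolation (FPP) has dealt with two objects: the passage time and the geodesic that realizes it. In the plane, the way geodesics are arranged is now well understood. Their coalescence was proved by Licea and Newman~\cite{LN} on the lattice, by Howard and Newman~\cite{HN} on the complete graph over a Poisson process, and by Coupier and Hirsch~\cite{CH} on the Poisson-Delaunay triangulation. A proof that the square lattice carries no bi-infinite geodesic has recently been announced~\cite{OAI}.

Much less is known about the statistics of a single geodesic, and in particular about its length, when this differs from the passage time. The results available on lattices concern the law of large numbers. We refer to~\cite{KRS,Bat} for FPP and to~\cite{MSZ} for exponential last-passage percolation. Central limit theorems for the number of edges are known in mean-field geometries~\cite{BHH,DK2} and on essentially one-dimensional graphs~\cite{DK1}, where branching or renewal structures can be used. In Euclidean dimension two or more, we are not aware of a published result identifying even the order of the fluctuations. The present paper identifies this order, in all dimensions, for a directed Poisson model.

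Let us define the model. Fix $d\ge1$ and $n\ge2$, and let $X_1,\ldots,X_{n-1}$ be independent Poisson point processes on $\R^d\times\R$ with intensity $e^w\,\d y\,\d w$. A point $(y,w)$ of the \emph{layer} $X_i$ represents a vertex located at $(i,y)\in\R^{1+d}$ and carrying the \emph{toll} $w$. The exponential intensity is the extreme-value limit of a dense cloud of vertices with independent tolls, Gaussian for instance. A \emph{path} from $(0,0)$ to $(n,0)$ selects one point $(y_i,w_i)$ in each layer. With $y_0=y_n=0$, its \emph{cost} is
$$
A=\frac12\sum_{i=1}^n|y_i-y_{i-1}|^2+\sum_{i=1}^{n-1}w_i .
$$
The \emph{passage time} $T$ is the minimal cost. It is a.s.~attained by a unique path, the \emph{geodesic}. We write $\gamma=(\gamma_0,\ldots,\gamma_n)$ for its positions, $w_i$ for its tolls and $v_i=\gamma_i-\gamma_{i-1}$ for its steps. This is a marked version of the directed Howard-Newman model studied in~\cite{CFNY}, and a close relative of the variational problem for the kicked Burgers equation~\cite{Bak}. No exact solution is known, even for $d=1$.

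\subsection{Variance of the Euclidean length}

Our first main result concerns the Euclidean length
$$
L_n=\sum_{i=1}^n\sqrt{1+|v_i|^2}
$$
of the geodesic. The fluctuation exponent of $T$ is expected to depend on the dimension. That of $L_n$ turns out to be always $1/2$.

\begin{theorem}
\label{varThm}
For every $d\ge1$ there are $c,C\in(0,\infty)$ such that, for all $n\ge2$ and $x>0$,
$$
cn\le\Var L_n\le Cn\qquad\text{and}\qquad \P\big(|L_n-\E L_n|\ge x\sqrt n\big)\le Ce^{-c\sqrt x}.
$$
The same holds, with constants depending on $g$, for $\sum_ig(v_i)$ whenever $g\in C^2(\R^d)$ is even, strictly convex and has bounded Hessian.
\end{theorem}

Concentration bounds for passage times, from~\cite{BKS} to the recent power savings of~\cite{BSS,ABR}, use that a local change of the environment has a small effect on $T$. This fails for $L_n$. Deleting one vertex may reroute the whole geodesic, and the resulting change of length is as hard to estimate as the variance itself.

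We therefore work with the law of $\gamma$ rather than with the law of the environment. Translating the layers so that $\gamma$ becomes straight turns optimality into a family of linear inequalities. By Pr\'ekopa's theorem, the law of $\gamma$ is then log-concave. This makes available the Poincar\'e inequality conjectured by Kannan, Lov\'asz and Simonovits (KLS), which has recently been proved~\cite{BKL}. Two applications of it reduce the upper bound in Theorem~\ref{varThm} to the square summability of the covariances of the steps. To estimate these covariances, we perturb the cost and integrate by parts. The main terms that remain sit at the points where the original and the perturbed geodesic split or coalesce.

Translations of the layers are a classical tool for quadratic costs, and are exploited systematically in~\cite{DEHP}. Our integration by parts plays the role that the variance identity of Cator and Groeneboom~\cite{CG} plays in solvable models.

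\subsection{Gaussian fluctuations in the plane}

The passage time splits as $T=\frac12K_n+W_n$, where
$$
K_n=\sum_{i=1}^n|v_i|^2\qquad\text{and}\qquad W_n=\sum_{i=1}^{n-1}w_i .
$$
Our second main result identifies the limit law of both parts.

\begin{theorem}
\label{cltThm}
Let $d=1$. The variances of $K_n$ and $W_n$ are of order $n$, and each of
$$
\frac{K_n-\E K_n}{\sqrt{\Var K_n}}\qquad\text{and}\qquad\frac{W_n-\E W_n}{\sqrt{\Var W_n}}
$$
converges in distribution to a standard Gaussian variable. Their sum tends to $0$ in $L^2$.
\end{theorem}

Here the difficulty is that distant parts of the geodesic are tied together by one global optimization. We overcome it through a further symmetry: a dilation of a layer can be compensated by a shift of its tolls.

Let us state what is not achieved. The dilation is adapted to $K_n$, and we do not prove a central limit theorem for $L_n$. We do not prove Theorem~\ref{cltThm} for $d\ge2$, nor the convergence of $n^{-1}\Var K_n$. Finally, the quadratic cost is essential, so that neither the lattice nor the Delaunay triangulation is covered.

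\vskip0.2cm
Section~\ref{convSec} establishes log-concavity and derives Theorem~\ref{varThm} from a covariance estimate, Proposition~\ref{covProp}. That estimate is the subject of Section~\ref{covSec}. Theorem~\ref{cltThm} is proved in Section~\ref{cltSec}.

\section{The convexity argument}
\label{convSec}

The constants $c,C$ may change from line to line but never depend on $n$. We write $\|\cdot\|_p$ for the $L^p$-norm, and $\|\cdot\|_\op$, $\|\cdot\|_\HS$ for the operator and Hilbert-Schmidt norms. For the Mecke formula and the Poincar\'e inequality for Poisson processes, see~\cite[Chapters 4 and 18]{LP}.

\subsection{Perturbed costs, detours and gaps}

Let $\mathcal H$ be the space of sequences $a=(a_0,\ldots,a_n)$ in $\R^d$ with $a_0=a_n=0$, equipped with the scalar product
$$
\langle a,b\rangle=\sum_{i=1}^n(a_i-a_{i-1})\cdot(b_i-b_{i-1})=\sum_{s=1}^{n-1}a_s\cdot(2b_s-b_{s-1}-b_{s+1})
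$$
and the norm $\|a\|$. For $c>0$, the set $\{w+c|y|^2\le x\}$ has intensity $e^x(\pi/c)^{d/2}$. For fixed $n$, the quantity $\|y\|^2$ is comparable to $\sum_i|y_i|^2$. Hence, only finitely many paths have cost below a given level, and $T$ and $\gamma$ have moments of all orders. By the Mecke formula, distinct paths a.s.~have distinct costs. By symmetry, $\gamma$ and $-\gamma$ have the same law.

We shall compare $A$ with perturbed costs $A'=A+U(y)$ of two types:
\begin{enumerate}
\item[\bf(U1)] $U(y)=-\langle a,y\rangle$ for a deterministic $a\in\mathcal H$;
\item[\bf(U2)] $U(y)=f(y_t)$ for a layer $t$ and a random measurable function $f$, bounded by a constant and determined by the layers $X_i$ with $i>t$.
\end{enumerate}
Primes indicate objects defined from $A'$. The statements on finiteness, moments and distinct costs remain true. Indeed, in case {\bf(U2)}, two distinct paths either have the same value of $U$, or differ in a toll on which $f$ does not depend.

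In case {\bf(U1)}, completing the square shows that $\gamma'-a$ and $T'+\frac12\|a\|^2$ are the geodesic and the passage time of the environment in which layer $i$ is translated by $-a_i$. This environment has the original law, a property we call \emph{shear invariance}. Together with the optimality of $\gamma$ and $\gamma'$, it shows that $R=T-\langle a,\gamma\rangle-T'$ satisfies
\begin{equation}
\label{shear}
0\le R\le\langle a,\gamma'-\gamma\rangle\qquad\text{and}\qquad \E R=\tfrac12\|a\|^2 .
\end{equation}

A \emph{detour} of a path is a maximal interval $B=\{p+1,\ldots,q-1\}$ of layers in which it avoids the vertices of the geodesic. We call $p$ and $q$ its \emph{ends}. Its \emph{excess} is the increase of $A$ when the geodesic is replaced by the path on $B$ only. The excesses of the detours of a path add up to its cost minus $T$. Note that
\begin{equation}
\label{knot}
\text{every detour of $\gamma'$ contains a layer $k$ such that $U$ depends on $y_k$.}
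\end{equation}
Otherwise, undoing that detour would lower the perturbed cost.

For an interval $I$ of layers, the \emph{gap} $G_I$ is defined by letting $T+G_I$ be the minimal cost of a path that avoids the geodesic in every layer of $I$. We put $G_s=G_{\{s\}}$. The \emph{turn} $\theta_s=v_s-v_{s+1}$ is the gradient of $A$ with respect to $y_s$ at the geodesic. Likewise, $\theta'_s$ denotes the gradient of $A'$ with respect to $y_s$ at $\gamma'$. In case {\bf(U2)}, we only consider $s<t$. The next lemma includes the case $U=0$.

\begin{lemma}
\label{layerLem}
The gap $G_s'$ is a standard exponential variable independent of $\gamma'$. Moreover, $\E e^{z\cdot\theta_s'}\le e^{|z|^2}$ for all $z\in\R^d$, and $\P(w_s'>1)\le e^{-e}$.
\end{lemma}

\begin{proof}
Condition on all layers except $X_s$. Let $H'(y)$ be the minimal perturbed cost of a path that uses in layer $s$ an artificial vertex at $y$ with toll $0$. This function grows quadratically, and it is locally the minimum of finitely many functions of the form $|y|^2$ plus an affine term. Hence, for almost every $y$ and all $z$,
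\begin{equation}
\label{semi}
H'(y+z)\le H'(y)+z\cdot\nabla H'(y)+|z|^2 .
\end{equation}
Put $N=\int e^{-H'}$. The pairs $(y,\tau)=(y,w+H'(y))$, where $(y,w)\in X_s$, form a Poisson process with the product intensity $e^{-H'(y)}\d y\,e^\tau\d\tau$. Let $\tau_1<\tau_2<\cdots$ be their second coordinates. Then, the $Ne^{\tau_k}$ form a unit-rate Poisson process on $(0,\infty)$, while $\gamma_s'$ is independent of them and has density $e^{-H'}/N$. The first claim follows, since $G'_s=\tau_2-\tau_1$ and since $\gamma'$ is now a function of $\gamma'_s$.

Next, $\theta'_s=\nabla H'(\gamma'_s)$, and~\eqref{semi} gives $e^{z\cdot\nabla H'(y)-H'(y)}\le e^{|z|^2-H'(y-z)}$. Integrating over $y$ proves the second claim. Finally,~\eqref{semi} implies $N\ge e^{-H'(y)}$, so that $e^{w'_s}=e^{\tau_1-H'(\gamma_s')}\le Ne^{\tau_1}$.
\end{proof}

Deleting a point of $X_s$ raises $T$ by $G_s$ if the point lies on the geodesic, and has no effect otherwise. Thus, the Poincar\'e inequality for Poisson processes yields
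\begin{equation}
\label{poinc}
\Var T\le\sum_s\E G_s^2\le2n .
\end{equation}

\subsection{Log-concavity}

Pr\'ekopa's theorem~\cite{Pre} states that integrating a log-concave function over some of its variables produces a log-concave function of the others.

\begin{proposition}
\label{lcProp}
The vector $\gamma$ has a log-concave density on $\mathcal H$. Moreover, $\P(G_I\le x)\le x/\E G_I$ for every interval $I$ of layers and every $x>0$.
\end{proposition}

\begin{proof}
Add a deterministic path $(y_i,w_i)_i$ to the environment, and translate layer $i$ by $-y_i$. A competing path is described by a non-empty set $S$ of layers and by points $(z_i,u_i)$, $i\in S$, of the translated layers. Putting $z_i=0$ for $i\notin S$, its positions are $y+z$. For $x\ge0$, let
$$
M(y,w,x)=\min\Big\{\tfrac12\|z\|^2+\langle y,z\rangle+\sum_{i\in S}(u_i-w_i)-x\one\{S\supset I\}\Big\},
$$
where the minimum runs over all competing paths. The law of the translated layers does not depend on $y$, so we use the same copy of them for all $y$. With $\Phi=\P(M>0)$, the Mecke formula gives
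\begin{equation}
\label{palm}
\P(\gamma\in\d y,\ G_I>x)=\Big(\int e^{\sum_iw_i}\,\Phi(y,w,x)\,\d w\Big)\d y .
\end{equation}

We claim that $\Phi$ is log-concave. Keep only the points with $z_i\in[-r,r)^d$, split this set into cubes of side length $\delta$, and move each point to the center of its cube. Only the smallest toll in each cube now matters. These finitely many tolls are independent, with the log-concave density $\delta^d\exp(u-\delta^de^u)$. The modified $M$ is a minimum of affine functions of $(y,w,x)$ and of these tolls, so that $\{M>0\}$ is convex. By Pr\'ekopa's theorem, the modified $\Phi$ is log-concave. As $\delta\to0$ and then $r\to\infty$, the minimum converges a.s., and the limits have no atom at $0$. This proves the claim.

Since $G_I>0$ a.s., Pr\'ekopa's theorem applied to~\eqref{palm} with $x=0$ gives the first assertion. It also shows that $x\mapsto\P(G_I>x)$ is log-concave on $[0,\infty)$. As this function equals $1$ at $0$,
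$$
\E G_I\le x\sum_{k\ge0}\P(G_I>kx)\le x\sum_{k\ge0}\P(G_I>x)^k=\frac{x}{\P(G_I\le x)} .
$$
\end{proof}

\subsection{Outline of the proof of Theorem~\ref{varThm}}

The KLS inequality~\cite[Theorem 1.1]{BKL} states that isotropic log-concave probability measures satisfy a Poincar\'e inequality with a universal constant. It was also obtained by Song and Zhang, and in~\cite{BK}. A Poincar\'e inequality implies its $L^p$-version, with a constant linear in $p$~\cite[Proposition 2.5]{Mil}. After a linear change of variables, we obtain the following. If $V$ is a log-concave random vector with covariance matrix $\Sigma$, possibly singular, and $f$ is locally Lipschitz, then
\begin{equation}
\label{kls}
\|f(V)-\E f(V)\|_p\le Cp\,\big\|\,|\Sigma^{1/2}\nabla f(V)|\,\big\|_p\qquad\text{for all }p\ge2,
\end{equation}
with a universal $C$. By Proposition~\ref{lcProp}, this applies to $v_J=(v_i)_{i\in J}$ for any $J\subset\{1,\ldots,n\}$. Let $\Sigma_J$ be the covariance matrix of $v_J$. From now on, $\Sigma$ denotes that of all $n$ steps. The core of the paper is the following estimate, whose proof is postponed to Section~\ref{covSec}.

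\begin{proposition}
\label{covProp}
For every $J$, we have $\|\Sigma_J\|_\HS^2\le C|J|$. Moreover,
$$
\|\Sigma\|_\op\le Cn^{3/7}\log^3n\qquad\text{and}\qquad\big\|\max_s|\gamma_s|\big\|_4\le Cn^{2/3}\log^2n .
$$
\end{proposition}

The upper bounds in Theorem~\ref{varThm} follow from the next result, by taking $p=2$ for the variance and $p$ of order $\sqrt x$ for the tail.

\begin{proposition}
\label{upProp}
Let $f$ be an even $C^2$ function with $\|\nabla^2f\|_\op\le1$ everywhere. Then, for all $p\ge2$,
$$
\|f(v_J)-\E f(v_J)\|_p\le Cp^2\sqrt{|J|}.
$$
\end{proposition}

\begin{proof}
Put $\phi=|\Sigma_J^{1/2}\nabla f|$. As $\nabla f$ is odd, each coordinate of $\Sigma_J^{1/2}\nabla f(v_J)$ is centered. Applying~\eqref{kls} to these coordinates gives
$$
\E\phi(v_J)^2\le C\,\E\big\|\Sigma_J^{1/2}\nabla^2f(v_J)\Sigma_J^{1/2}\big\|_\HS^2\le C\|\Sigma_J\|_\HS^2 .
$$
Furthermore, $|\Sigma_J^{1/2}\nabla\phi|\le\|\Sigma_J\|_\op\le\|\Sigma_J\|_\HS$. Hence,~\eqref{kls} shows that $\|\phi(v_J)\|_p\le Cp\|\Sigma_J\|_\HS$. It remains to apply~\eqref{kls} to $f$ and to use Proposition~\ref{covProp}.
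\end{proof}

The lower bound comes from a local modification. A positive fraction of the vertices of the geodesic can be moved independently of one another without changing $T$.

\begin{proposition}
\label{lowProp}
If $g$ is as in Theorem~\ref{varThm}, then $\Var\sum_ig(v_i)\ge cn$.
\end{proposition}

\begin{proof}
Let $O$ be the set of odd layers, and fix $\delta>0$. We condition on the following data:
\begin{enumerate}
\item the Poisson points off the geodesic, and the vertices of the geodesic in even layers;
\item for each $s\in O$, the number $w_s+\frac12(|v_s|^2+|v_{s+1}|^2)$ and the cube $C_s$ of the grid $\delta\Z^d$ that contains $\gamma_s$.
\end{enumerate}
By the Mecke formula, $(\gamma_s)_{s\in O}$ then has a density proportional to
\begin{equation}
\label{prod}
\prod_{s\in O}\one\{y_s\in C_s\}\exp\big(-\tfrac12|y_s-\gamma_{s-1}|^2-\tfrac12|y_s-\gamma_{s+1}|^2\big),
\end{equation}
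restricted to the set where every possible detour has positive excess. Because of (2), this excess depends on $y_s$ only if $s$ is an end of the detour, and the dependence is affine. The norm of the gradient is the distance between the detour and the geodesic in the layer next to $s$. We call it the \emph{opening} at $s$.

Put $x=2\sqrt d\,\delta$. Call $s\in O$ \emph{fragile} if some detour with an end at $s$, and opening $r$ there, has excess at most $xr$. If this happens with $r\le1$, then $G_{s-1}\le x$ or $G_{s+1}\le x$. Suppose that it happens with $r>1$. Consider the $2d$ sequences $a\in\mathcal H$ that vanish off $s$ and for which $a_s$ is $\pm2\sqrt d\,x$ times a coordinate vector. For one of them, taking the detour raises $\langle a,\cdot\rangle$ by at least $2xr$, so that $R\ge x$. Since $\E R=4dx^2$ by~\eqref{shear}, Lemma~\ref{layerLem} and Markov's inequality show that $s$ is fragile with probability at most $C\delta$.

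Now, call a detour \emph{critical} if its excess is non-positive somewhere on $\prod_sC_s$. We reveal some of the $\gamma_s$ in two rounds. First, for each critical detour, we reveal the position at an end in $O$ with the largest opening. Second, if its other end $s$ lies in $O$ and is still hidden, we reveal $\gamma_s$ provided that the excess is still non-positive somewhere on $C_s$. In each round, the set of revealed layers is determined by what was known before. As the cubes have diameter $x/2$, every revealed layer is fragile.

After these rounds, no detour constrains the hidden positions. They are therefore independent, with the densities in~\eqref{prod}. Each of them enters $\sum_ig(v_i)$ through the strictly convex function $g(y_s-\gamma_{s-1})+g(\gamma_{s+1}-y_s)$. By compactness, the conditional variance of this term is at least some $c(\delta,\rho)>0$ if $|v_s|,|v_{s+1}|\le\rho$. Proposition~\ref{covProp} with $|J|=1$ gives $\E|v_i|^2\le C$. Thus, for small $\delta$ and large $\rho$, each $s\in O$ is hidden and satisfies this condition with probability at least $1/2$. So the expected conditional variance of $\sum_ig(v_i)$ is at least $cn$.
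\end{proof}

\section{Proof of Proposition~\ref{covProp}}
\label{covSec}

We expand $\gamma$ in an orthonormal basis of tent functions and prove two bounds at each scale $\ell$. Up to logarithms, a single coefficient has variance at most $\ell^{1/3}$, and the covariance matrix of all coefficients of this scale has operator norm at most $\ell^{1/2}$. There are about $n/\ell$ such coefficients. Since $\frac13+\frac12<1$, the contributions of the scales to the Hilbert-Schmidt norm are summable. Both bounds come from the same identity.

\subsection{Integration by parts}

\begin{lemma}
\label{ibpLem}
Let $b:\R^d\to\R^d$ be affine and let $s$ be a layer. Then, $\E[b(\gamma_s)\cdot\theta_s]=\Div b$. For a perturbation of type {\bf(U1)}, or of type {\bf(U2)} with $t>s$,
\begin{equation}
\label{ibp}
\E\big[(T'-T)\big(b(\gamma_s)\cdot\theta_s-\Div b\big)\big]=\E\big[b(\gamma_s)\cdot(\theta_s'-\theta_s)\,\one\{\gamma_s'=\gamma_s\}\big].
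\end{equation}
\end{lemma}

\begin{proof}
Let $H$ and $H'$ be the functions from the proof of Lemma~\ref{layerLem} for the costs $A$ and $A'$. A point $(y,w)$ added to $X_s$ is used by the new geodesic exactly when $\tau=w+H(y)<T$. Hence, for an integrable functional $\Psi$, the Mecke formula gives
\begin{equation}
\label{mecke}
\E\Psi=\E\int_{-\infty}^Te^\tau\int_{\R^d}\Psi_\tau(y)\,e^{-H(y)}\,\d y\,\d\tau ,
\end{equation}
where $\Psi_\tau(y)$ is the value of $\Psi$ after adding the point $(y,\tau-H(y))$. After this addition, $\gamma_s$ equals $y$, the turn $\theta_s$ equals $\nabla H(y)$, and $T'-T$ equals
$$
D_\tau(y)=\min\{T'-\tau,\ H'(y)-H(y)\}.
$$
The functions $H$ and $D_\tau$ are locally Lipschitz, they and their gradients grow at most polynomially, and $e^{-H}$ has Gaussian decay. Therefore,
$$
\int D_\tau\,(b\cdot\nabla H-\Div b)\,e^{-H}=\int b\cdot\nabla D_\tau\;e^{-H}.
$$
Up to a null set, $\nabla D_\tau$ equals $\nabla H'-\nabla H$ if the new perturbed geodesic uses the added point, and vanishes otherwise. Applying~\eqref{mecke} to both sides yields~\eqref{ibp}. The first assertion follows on replacing $D_\tau$ by $1$.
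\end{proof}

\subsection{Tent functions}

Starting from $[0,n]$, split every interval $[p,q]$ of length at least $2$ at $\lfloor(p+q)/2\rfloor$, and iterate. The \emph{knots} of such an interval $I$ are its two endpoints and its splitting point. Let $a^I$ be the non-negative scalar sequence of norm $1$ that vanishes outside the interior of $I$ and is affine on its two halves. These \emph{tents} form an orthonormal basis of the scalar version of $\mathcal H$.

The intervals that are split in generation $k$ have lengths in $[\ell/2,\ell]$, where $\ell=\ell_k=\lceil n2^{-k}\rceil\ge2$. Their tents have height at most $\sqrt\ell/2$ and slopes at most $C/\sqrt\ell$.

\begin{lemma}
\label{tentLem}
Let $a=\sum_Ic_Ia^I$, where $I$ runs over one generation and the $c_I\in\R^d$ satisfy $\sum_I|c_I|^2=1$. Then,
$$
\E\langle a,\gamma\rangle^2\le C(\ell\log\ell)^{1/2}.
$$
If only one $c_I$ is non-zero, the exponent $1/2$ can be replaced by $1/3$.
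\end{lemma}

\begin{proof}
Put $\xi=\langle a,\gamma\rangle=\sum_sa_s\cdot\theta_s$ and $\sigma=\|\xi\|_2$. For $0<\eps\le\sigma$, consider the perturbation $U=-\eps\langle a,\cdot\rangle$, so that $T'-T=-\eps\xi-R$. By shear invariance, $\xi'=\langle a,\gamma'\rangle$ has the law of $\xi+\eps$. Hence,~\eqref{shear} gives $\|R\|_1=\eps^2/2$ and $\|R\|_2\le3\eps\sigma$. As $\xi$ is log-concave, $\|\xi\|_4\le C\sigma$. Consequently,
$$
\E|R\xi|\le\|R\|_1^{1/2}\|R\|_2^{1/2}\|\xi\|_4\le C(\eps\sigma)^{3/2}.
$$
We fix $\eps=c\sigma$, with $c$ so small that the right-hand side is at most $\eps\sigma^2/2$.

Now, sum~\eqref{ibp} over $s$ with the constant fields $b=a_s$. This gives
$$
\eps\sigma^2+\E[R\xi]=\E\sum_{s:\,\gamma'_s=\gamma_s}a_s\cdot(\theta_s-\theta_s').
$$
Let $\mathcal E$ be the set of layers that are ends of detours of $\gamma'$. For $s\notin\mathcal E$, the summand is $\eps a_s\cdot(2a_s-a_{s-1}-a_{s+1})$. This number equals $\eps|c_I|^2$ at the splitting point of $I$ and vanishes elsewhere. Therefore,
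\begin{equation}
\label{key}
\tfrac12\eps\sigma^2\le\eps+\E\sum_{s\in\mathcal E}|a_s|\big(|\theta_s|+|\theta_s'|\big).
\end{equation}

Only layers $s$ in the interior of some $I$ contribute. By~\eqref{knot}, a detour with an end in the interior of $I$ contains a knot of $I$. So each $I$ contributes at most six terms. Each of them is at most $\max\{Y_I,Y_I'\}$, where
$$
Y_I=|c_I|\sqrt\ell\,\max\{|\theta_s|:\ s\text{ in the interior of }I\}
$$
and $Y_I'$ is defined from $\theta'$ in the same way. Put $\lambda=\sqrt{\ell\log\ell}$. By Lemma~\ref{layerLem}, both $Y_I$ and $Y_I'$ have $L^2$-norm at most $C|c_I|\lambda$. If only one $c_I$ is non-zero, then~\eqref{key} gives $\sigma^3\le C\sigma+C\lambda$. This is the second assertion.

For the first assertion, let $B$ be a detour of $\gamma'$, with excess $e_B$. Let $\Delta_B$ be the change of $\langle a,\cdot\rangle$ when $\gamma$ is replaced by $\gamma'$ on $B$. Conversely, replacing $\gamma'$ by $\gamma$ on $B$ raises $A'$ by $\eps\Delta_B-e_B$. Thus, for $k\in B$, we have $G_k\le e_B$ and $G_k'\le\eps\Delta_B-e_B$. In particular,
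\begin{equation}
\label{gaps}
G_k+G'_k\le\eps\Delta_B\qquad\text{for all }k\in B.
\end{equation}
Attach to each $s\in\mathcal E$ a detour $B$ of which it is an end, and distinguish two cases.

If $\max\{Y_I,Y_I'\}\le\lambda\Delta_B$, we bound the term in~\eqref{key} by $\lambda\Delta_B$. Every detour has two ends and $\sum_B\Delta_B=\xi'-\xi$. Hence, the expected sum of these terms is at most $2\lambda\eps$.

Otherwise,~\eqref{gaps} shows that the term is at most
$$
\sum_k\Big(Y_I\one\{G_k\le\eps Y_I/\lambda\}+Y_I'\one\{G_k'\le\eps Y_I'/\lambda\}\Big),
$$
where $k$ runs over the knots of $I$ other than $0$ and $n$. By Lemma~\ref{layerLem}, $G_k$ is exponential and independent of $Y_I$, and the same is true with primes. So this expression has mean at most $3\eps\lambda^{-1}\E[Y_I^2+Y_I'^2]\le C\eps\lambda|c_I|^2$.

Summing over $I$, we conclude from~\eqref{key} that $\eps\sigma^2\le C\eps\lambda$.
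\end{proof}

\subsection{Summing over the scales}

Let $\gamma^{(k)}$ be the projection of $\gamma$ on the tents of generation $k$, and let $v^{(k)}$ be its sequence of steps. The map from the coefficients to $v^{(k)}$ is an isometry, and each step belongs to at most one interval of the generation. With $\ell=\ell_k$, Lemma~\ref{tentLem} therefore gives
$$
\|\Cov v^{(k)}\|_\op\le C(\ell\log\ell)^{1/2}\qquad\text{and}\qquad\E|v_i^{(k)}|^2\le C\ell^{-1}(\ell\log\ell)^{1/3}.
$$
The squared Hilbert-Schmidt norm of a covariance matrix is at most its operator norm times its trace. Hence,
$$
\|\Cov v_J^{(k)}\|_\HS^2\le C|J|\,\ell^{-1/6}\log\ell .
$$
For a centered random vector $V$, the quantities $\|\Cov V\|_\HS^{1/2}$ and $\|\Cov V\|_\op^{1/2}$ are the Schatten $4$-norm and the operator norm of the map $u\mapsto u\cdot V\in L^2$. Both thus obey the triangle inequality. As the $\ell_k$ decrease geometrically,
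$$
\|\Sigma_J\|_\HS^{1/2}\le C|J|^{1/4}\sum_k\big(\ell_k^{-1/6}\log\ell_k\big)^{1/4}\le C|J|^{1/4}.
$$
Next, an operator norm is at most the trace, so that
$$
\|\Cov v^{(k)}\|_\op\le C\min\{\ell^{1/2},n\ell^{-2/3}\}\sqrt{\log n}\le Cn^{3/7}\sqrt{\log n}.
$$
There are at most $C\log n$ generations, and the bound on $\|\Sigma\|_\op$ follows. Finally,
$$
\|\gamma_s\|_2\le C\sum_k\ell_k^{1/2}(\ell_k\log\ell_k)^{1/6}\le Cn^{2/3}\log^{1/6}n .
$$
Being log-concave, $\gamma_s$ has exponential tails on this scale. A union bound over $s$ completes the proof of Proposition~\ref{covProp}, and with it that of Theorem~\ref{varThm}.\qed

\section{Proof of Theorem~\ref{cltThm}}
\label{cltSec}

In this section, $d=1$. For $r\in[0,1]$ with $rn\in\Z$, put
$$
Z_n(r)=n^{-1/2}\sum_{i\le rn}\big(v_i^2-\E v_i^2\big),
$$
and interpolate linearly. By Proposition~\ref{upProp}, $\|Z_n(r)-Z_n(r')\|_p\le Cp^2|r-r'|^{1/2}$. Hence, $(Z_n)$ is tight in $C[0,1]$. Let $Z$ be a subsequential limit. All moments converge along the subsequence, and $\Var Z_n(1)\ge c$ by Proposition~\ref{lowProp}. So the assertion on $K_n$ follows once we know that $Z(1)$ is Gaussian.

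The first two steps show that avoiding the geodesic over a macroscopic distance is expensive. This lets us write a bounded function of its final part as a difference of passage times, to which Lemma~\ref{ibpLem} applies. We deduce that $Z$, read backwards, is a martingale, and then that its quadratic variation is deterministic. The last step transfers the result to $W_n$.\\

\textbf{STEP 1:} Fix $\delta>0$ and an interval $I$ of at least $\delta n$ layers. Let $\tilde X$ be obtained by resampling the layers in $I$, and let $\tilde T$, $\tilde\gamma$ be its passage time and geodesic. We claim that, for large $n$,
\begin{equation}
\label{lower}
u:=\E|T-\tilde T|\ge n^{0.19}.
\end{equation}
The argument is a conditional version of the one of Newman and Piza~\cite{NP}; see also~\cite{BW}. It is the only place where $d=1$ is essential.

Suppose that~\eqref{lower} fails. For a layer $s$, let $a\in\mathcal H$ be defined by $\langle a,y\rangle=\eps y_s$, so that $\|a\|^2\le\eps^2n$. Apply the perturbation {\bf(U1)} in both environments. By shear invariance, $\E|T'-\tilde T'|=u$. Hence,~\eqref{shear} gives $\eps\,\E|\gamma_s-\tilde\gamma_s|\le2u+\eps^2n$. Taking $\eps=n^{-0.405}$, we obtain
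$$
\P(|\gamma_s-\tilde\gamma_s|\le\rho)\ge1/2,\qquad\text{where }\rho=6n^{0.595}.
$$
Let $S$ count the points $(y,w)\in X_s$ with $s\in I$, $|y-\tilde\gamma_s|\le\rho$ and $w\le1$. Given $\tilde X$, it is a Poisson variable with mean $\mu=2e\rho|I|\le Cn^{1.595}$. The Mecke formula, applied conditionally on $\tilde X$, yields
$$
\E\big[(\tilde T-T)(S-\mu)\big]=\sum_{s\in I}\E\big[G_s\one\{|\gamma_s-\tilde\gamma_s|\le\rho,\ w_s\le1\}\big]\ge c\delta n .
$$
Indeed, by Lemma~\ref{layerLem}, each $G_s$ is exponential and each event has probability at least $1/2-e^{-e}$. On the other hand, by H\"older's inequality with $p=100$ and by~\eqref{poinc}, the left-hand side is at most
$$
u^{1-2/p}\,\|T-\tilde T\|_2^{2/p}\,\|S-\mu\|_p\le Cn^{0.19+0.01+0.7975}=o(n).
$$
This contradiction proves~\eqref{lower}.\\

\textbf{STEP 2:} Condition on the layers outside $I$. If $T+G_I\le x$, then two paths of cost at most $x$ use disjoint sets of points in the layers of $I$. That is, the increasing event $\{T\le x\}$ occurs twice disjointly. The BK inequality for Poisson processes~\cite{vdB} bounds the probability of a disjoint occurrence of increasing events by the product of their probabilities. It extends from bounded windows to our setting by monotone convergence. Thus, conditionally,
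$$
\P(T+G_I\le x)\le\P(T\le x)^2=\P(\max\{T,\tilde T\}\le x).
$$
It follows that $\E G_I\ge u/2$. With $\alpha=n^{0.18}$, Proposition~\ref{lcProp} and~\eqref{lower} now give
\begin{equation}
\label{gap}
\P(G_I\le\alpha)\le2n^{-0.01}.
\end{equation}

\smallskip
\textbf{STEP 3:} Fix $r\in(0,1)$ and $\delta>0$ with $2\delta<\min\{r,1-r\}$. Put $t=\lfloor rn\rfloor$, $m=\lfloor\delta n\rfloor$ and $\chi_s=\min\{1,(t-s)_+/m\}$. By Lemma~\ref{ibpLem}, the variable
$$
Q=\sum_{s=1}^{t-1}\chi_s(\gamma_s\theta_s-1)
$$
is centered. Summation by parts shows that, up to an additive constant, it equals
$$
\sum_{i=1}^t\frac{\chi_{i-1}+\chi_i}2\,v_i^2-\frac{\gamma_t^2-\gamma_{t-m}^2}{2m}.
$$
The weights differ from $1$ for only $m$ indices. Hence, by Propositions~\ref{covProp} and~\ref{upProp},
\begin{equation}
\label{approx}
\big\|n^{-1/2}Q-Z_n(r)\big\|_2\le C\sqrt\delta+o(1).
\end{equation}

Let $F=\phi((\gamma_i)_{i\ge t+m})$, where $\phi$ is measurable with values in $[0,1]$. We show that $\E[FQ]=o(\sqrt n)$, uniformly in $\phi$. Let $f(y)$ be $\alpha$ times the value of $\phi$ on the cheapest path from $(t,y)$ to $(n,0)$. This defines a perturbation of type {\bf(U2)} with $0\le T'-T\le\alpha$ and $f(\gamma_t)=\alpha F$. Note that $\gamma'$ also follows a cheapest path after layer $t$, and that its unperturbed cost is at most $T+\alpha$.

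Take $I=\{t,\ldots,t+m\}$ and suppose that $G_I>\alpha$.Ett Then, $\gamma'$ shares a vertex with $\gamma$ in $I$ and coincides with $\gamma$ from there on. Thus, $f(\gamma_t')=\alpha F$, and therefore $T'-T=\alpha F$. As $\|Q\|_2=O(\sqrt n)$, we deduce from~\eqref{gap} that
$$
\E[FQ]=\alpha^{-1}\E[(T'-T)Q]+o(\sqrt n).
$$
Now, sum~\eqref{ibp} over $s<t$ with the dilation fields $b(y)=\chi_sy$. On the right-hand side, $\theta_s'=\theta_s$ unless $s$ is the end of a detour. By~\eqref{knot}, every detour contains $t$, so at most one $s<t$ contributes. By Proposition~\ref{covProp} and Lemma~\ref{layerLem},
$$
\big|\E[(T'-T)Q]\big|\le\E\Big[\max_s|\gamma_s|\,\max_{s<t}\big(|\theta_s|+|\theta_s'|\big)\Big]\le Cn^{2/3}\log^3n .
$$
Since $2/3-0.18<1/2$, this shows that $\E[FQ]=o(\sqrt n)$.

Let $r'\in(r,1)$, and let $\psi$ be a bounded continuous function of the increments of $Z$ on $[r',1]$. Using~\eqref{approx}, and letting $n\to\infty$ and then $\delta\to0$, we obtain $\E[\psi Z(r)]=0$. By continuity of the paths, the same holds for $r'=r$. In other words, $M(s)=Z(1)-Z(1-s)$ is a continuous martingale in its own filtration.\\

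\textbf{STEP 4:} Fix $k\ge1$ and split the steps into $k$ consecutive blocks $J_1,\ldots,J_k$ whose sizes differ by at most one. Let $\zeta_j$ be the increment of $Z_n$ over $J_j$, and put
$$
\Gamma_{jl}=\sum_{i\in J_j,\ i'\in J_l}\Sigma_{ii'}v_iv_{i'} .
$$
For $i\in J_j$, the derivative of $\sum_l\zeta_l^2$ with respect to $v_i$ is $4\zeta_jv_i/\sqrt n$. Thus,~\eqref{kls} gives
$$
\Var\sum_j\zeta_j^2\le\frac Cn\sum_{j,l}\E[\zeta_j\zeta_l\Gamma_{jl}].
$$
By Propositions~\ref{covProp} and~\ref{upProp}, we have $\|\Gamma_{jl}-\E\Gamma_{jl}\|_2\le C\|\Sigma\|_\op\sqrt n=o(n)$. The means $\E\Gamma_{jl}$ are non-negative and add up to $\|\Sigma\|_\HS^2\le Cn$. Hence,
$$
\Var\sum_j\zeta_j^2\le C\,\E\max_j\zeta_j^2+o(1)\le C\Big(\sum_j\E\zeta_j^4\Big)^{1/2}+o(1)\le Ck^{-1/2}+o(1).
$$
In the limit, the sum of the squared increments of $M$ over $k$ equal intervals has variance at most $Ck^{-1/2}$. As $k\to\infty$, these sums converge in probability to the quadratic variation of $M$ on $[0,1]$, which is therefore deterministic. By the Dambis-Dubins-Schwarz theorem, $Z(1)=M(1)$ is Gaussian.\\

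\textbf{STEP 5:} Since $W_n=T-K_n/2$, it only remains to show that $\Var T=o(n)$. We use the averaging idea of~\cite{BKS}. Put $a_s=n^{-0.3}\min\{s,n-s\}$, so that $\|a\|^2\le n^{0.4}$ and $|\langle a,y\rangle|\le2n^{-0.3}\max_s|y_s|$. For fixed $k$ and $1\le j\le k$, let $T^j$, $\gamma^j$ and $G^j_s$ refer to the perturbation $-j\langle a,\cdot\rangle$. By~\eqref{shear}, shear invariance and Proposition~\ref{covProp}, we have $\|T-T^j\|_2=O(n^{0.4})$. As in~\eqref{poinc},
$$
\Var\Big(\frac1k\sum_{j=1}^kT^j\Big)\le\frac1{k^2}\sum_{j,l,s}\E\big[G_s^jG_s^l\one\{\gamma_s^j=\gamma_s^l\}\big].
$$
The terms with $j=l$ contribute at most $2n/k$. For $j\ne l$, shear invariance gives
$$
\P(\gamma_s^j=\gamma_s^l)\le2\P(|\gamma_s|\ge a_s/2).
$$
Since $0.7>2/3$, this tends to $0$ uniformly for $\delta n\le s\le(1-\delta)n$, for each $\delta>0$. The gaps have bounded fourth moments, so these terms contribute $o(n)$. Hence, $\limsup_nn^{-1}\Var T\le2/k$ for every $k$, which completes the proof.\qed

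\end{document}
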